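# Exact redundancy asymptotics for Markov sources with a continuity condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Hosseini and Santhanam studied the minimax redundancy of binary Markov sources with unbounded memory and continuity rate $\delta$. We determine the average and the worst-case redundancy up to absolute constants, for every $\delta$ and every sample size. We then find both up to a factor $1+o(1)$ for polynomial, exponential and doubly exponential $\delta$. For $\delta(k)=2^{-ck}$, the average redundancy has order $n^{1/(2c+1)}$, without the logarithmic factor previously claimed, and the worst-case redundancy has a phase transition at $c=1/2$.

## 1. Problem and results

Symbols are $\pm1$ and redundancy is measured in nats. A *past* is a left-infinite sequence. A word $w$ is identified with the set of pasts ending in $w$. A *kernel* is a function $G$ from pasts to $(-1,1)$ that depends on finitely many symbols. Started from the past $u$, it gives the law
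$$P_{G,u}(x)=\prod_{t}\frac{1+x_tG(U_t)}2,\qquad U_t=ux_1\cdots x_{t-1}.$$
We write $N_w=\#\{t\le n:U_t\in w\}$, $\|\cdot\|$ for the supremum norm, $\operatorname{osc}_w$ for oscillation on $w$, and $\nu$ for the fair-coin law on pasts.

Let $\delta:\{0,1,\dots\}\to[0,\infty]$ tend to $0$. The class $\mathcal M_\delta$ of [1] requires $|p(a|u)/p(a|u')-1|\le\delta(k)$ for both symbols $a$ whenever $u,u'$ share their last $k$ symbols. Equivalently, for such pasts,
$$|G(u)-G(u')|\le\delta(k)\,(1-|G(u')|).\tag{1}$$
The average and worst-case minimax redundancies on strings of length $n$ are
$$\tilde R_n=\inf_Q\sup_{G\in\mathcal M_\delta,\,u}D(P_{G,u}\|Q),\qquad R_n=\ln\sum_x\sup_{G\in\mathcal M_\delta,\,u}P_{G,u}(x).$$
The second expression is Shtarkov's formula [2], and $\tilde R_n\le R_n$.

In [1] it is assumed that $\delta(k)<1/(4k)$, and $R_n$ is taken with a fixed past $u_0$. We do not need that assumption. Under it, fixing the past changes $R_n$ by only $O(\ln n)$, because $P_{G,u}\le n^CP_{(1-1/n)G,u_0}$.

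### Previous work

The best results I know for this class are those stated in [1]:

| $\delta(k)$ | $\tilde R_n$ | $R_n$ |
|---|---|---|
| $k^{-c}$, $c>1$ | $\Omega(n/\log^{2c-1}n)$ | $O(n/\log^{c-1}n)$ |
| $2^{-ck}$ | $\Theta(n^{1/(2c+1)}\log n)$ | $O(n^{1/(c+1)}\log n)$ |
| $2^{-2^{ck}}$ | $\Theta(\log^{1+1/c}n)$ | $\Theta(\log^{1+1/c}n)$ |

The lower bounds in the first two rows are too large by a factor $\log n$, as our theorems show. Theorem 1 of [1] gives $2^{k-1}\log\big(n\delta(k)^2/(Ck2^k)\big)$, and the $\log n$ cancels at the depths $k$ used there.

Markov sources of fixed order are treated in [3–6]. General metric-entropy and chaining bounds appear in [7–9], and our first upper bounds use those methods. They do not supply matching lower bounds or leading constants for $\mathcal M_\delta$. Mourtada [10] characterizes both redundancies up to constants for Gaussian location families. Aggarwal [11] treats a different infinite-memory class, logistic models with exogenous inputs.

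### New results

Put $d_k=\min\{1,\delta(0),\dots,\delta(k)\}$, $d_{-1}=1$ and $a_k=d_{k-1}-d_k$. Define
$$\ell=\min\{k\ge0:nd_k^2\le2^k\},$$
$$H_n=\tfrac12\ln n+\tfrac12\sum_{0\le k<\ell}2^k\ln\frac{nd_k^2}{2^k},\qquad W_n=\sum_{k>\ell}a_k\min\{n,\sqrt{n2^k}\}.$$

**Theorem 1.** For every $\delta$ and every $n\ge2$, with absolute constants,
$$|\tilde R_n-H_n|\le C2^\ell,\qquad R_n\le H_n+C(2^\ell+W_n),$$
$$\tilde R_n\asymp H_n,\qquad R_n\asymp H_n+W_n.$$

For example, both redundancies of the class of all order-$m$ chains are $2^{m-1}\ln(n/2^m)+O(2^m)$, uniformly for $2^m\le n$.

**Theorem 2.** Suppose all $d_k>0$.

(a) If $d_{k+1}/d_k\to1$, then $\tilde R_n\sim nd_\ell^2/8$ and $R_n\sim nd_{\lfloor\log_2n\rfloor}/2$.

(b) If $d_{k+1}/d_k\to0$, then $\tilde R_n\sim R_n\sim H_n$.

Thus $\delta(k)=k^{-c}$, for any $c>0$, gives
$$\tilde R_n\sim\frac n{8(\log_2n)^{2c}},\qquad R_n\sim\frac n{2(\log_2n)^c}.$$
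For $\delta(k)=2^{-2^{ck}}$, both are asymptotic to $2^\ell\big(\frac12\ln n-\frac{2^{c\ell}\ln2}{2^{c+1}-1}\big)$.

The exponential case needs two more objects. Let $K_m$ be the set of functions $h$ of the last $m$ symbols with $\|h\|\le\frac12$ and $\operatorname{osc}_wh\le2^{-c|w|}$ for all $w$. Let $\mathsf C_m(\lambda)$ and $\mathsf S_m(\lambda)$ be the average and worst-case minimax redundancies of the Gaussian family
$$\{N(\sqrt{\lambda2^{-m}}\,h,\,I):h\in K_m\}\quad\text{on }\mathbb R^{2^m}.$$
Put $\mathsf C=\sup_m\mathsf C_m$ and $\mathsf S=\sup_m\mathsf S_m$. With $Z$ standard normal, put
$$\Lambda_\tau=e^{\tau Z-\tau^2/2},\qquad\bar{\mathsf C}(\lambda)=\sup_{\tau\ge0}E\,\mathsf C(\lambda\Lambda_\tau).$$

Second, let $\Delta_\lambda$ be a sum of a Poisson$(\lambda)$ number of fair signs. Put $\psi(\lambda)=E|\Delta_\lambda|=\lambda e^{-\lambda}(I_0(\lambda)+I_1(\lambda))$, where $I_0,I_1$ are modified Bessel functions.

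**Theorem 3.** Suppose $d_k=2^{-ck}$ for all large $k$, where $c>0$.

(a) For every $c$, $\ \tilde R_n\sim\bar{\mathsf C}(n)$.

(b) If $c>\frac12$, then $R_n\sim\mathsf S(n)$.

(c) If $c=\frac12$, then $R_n\sim\dfrac{\sqrt2-1}{2\sqrt{2\pi}}\sqrt n\,\log_2n$.

(d) If $c<\frac12$, then $R_n\sim\dfrac{2^c-1}2\displaystyle\sum_{k\in\mathbb Z}2^{(1-c)k}\psi(n2^{-k})\asymp n^{1-c}$.

In (a) and (b), the redundancy is asymptotic to $n^{1/(2c+1)}$ times a continuous positive function of $\log_2n$ with period $2c+1$.

These periodic functions are identified as Gaussian limits. I do not obtain closed forms for them.

The main difficulty is that the source generates its own contexts. Section 3 handles this with a prior that preserves stationary marginals level by level. Section 5 shows that, for exponential $\delta$, context frequencies are asymptotically either lognormal or concentrated on a vanishing fraction of the contexts.

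The constant $C$ may change from line to line. It is absolute in Sections 2 and 3 and may depend on $\delta$ afterwards. We use the sub-Gaussian norm $\|Y\|_*=\inf\{y>0:Ee^{Y^2/y^2}\le2\}$, which satisfies $\ln Ee^{sY}\le\ln2+s^2\|Y\|_*^2/4$.

## 2. Upper bounds

Put $\epsilon_j=\sqrt{2^j/n}$ and
$$B(j,\epsilon)=\ln^+(1/\epsilon)+\sum_{0\le k<j}2^k\ln^+(d_k/\epsilon).$$
Then
$$|H_n-B(\ell,\epsilon_\ell)|\le C2^\ell,\qquad 2^\ell\le CH_n.\tag2$$
The first bound uses $\sum_{k<\ell}2^k(\ell-k)\le2^{\ell+1}$. The second uses the term $k=\ell-2$ of $H_n$, or the term $\frac12\ln n$ if $\ell\le1$.

Let $G^{(j)}$ be the memory-$j$ kernel equal to $\frac12(\max_wG+\min_wG)$ on each word $w$ of length $j$. Since $\sqrt{1-y^2}\ge1-|y|$, condition (1) gives $\operatorname{osc}_w\arccos G\le\pi d_{|w|}$ for every $w$. The same then holds for $G^{(j)}$.

For $0<\epsilon\le1$, let $\Gamma_\epsilon=\{\cos(i\pi/M):0<i<M\}$, where $M=\lceil\pi/\epsilon\rceil$. Write $\mathrm{kl}(y,y')$ for the divergence between signs with means $y$ and $y'$. If $y'\in\Gamma_\epsilon$, then $\sqrt{1-y'^2}\ge\epsilon/C$. Hence $|\arccos y-\arccos y'|\le A\epsilon$ implies
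$$\mathrm{kl}(y,y')\le\frac{(y-y')^2}{1-y'^2}\le C_A\epsilon^2.\tag3$$

Let $\mathcal Q(j,\epsilon)$ be the set of $\Gamma_\epsilon$-valued memory-$j$ kernels $q$ with $\operatorname{osc}_w\arccos q\le\pi d_{|w|}+2\epsilon$ for all $w$. Then
$$\ln|\mathcal Q(j,\epsilon)|\le B(j,\epsilon)+C2^j.\tag4$$
To see this, choose the values $q(\cdots{+}{+}w)$ in order of increasing $|w|$. The first has at most $C/\epsilon$ choices. Each word of length $k<j$ then introduces one new value, with at most $C(1+d_k/\epsilon)$ choices.

**Lemma 1.** Let $G\in\mathcal M_\delta$ and $g=G^{(j)}$. For every $u,x$ there is $q\in\mathcal Q(j,\epsilon)$ with $\|q-g\|\le\epsilon$ and $P_{g,u}(x)\le e^{Cn\epsilon^2}P_{q,u}(x)$.

*Proof.* The grid $\Gamma_\epsilon$ cuts $[-1,1]$ into intervals. For $|w|=j$, let $\hat y$ be the mean of the symbols with context $w$.

If $\hat y$ lies in the interval containing $g(w)$, or if $N_w=0$, let $q(w)$ be an endpoint of that interval belonging to $\Gamma_\epsilon$. The log-likelihood falls by at most $N_w\mathrm{kl}(\hat y,q(w))\le CN_w\epsilon^2$. Otherwise take the endpoint in the direction of $\hat y$, which does not decrease the likelihood. ∎

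For a memory-$j$ kernel $q$, a past $u$ and $k>j$, define
$$T_k=\max\sum_{|w|=k}\Big|\sum_{t:U_t\in w}(x_t-q(U_t))\Big|,\qquad F=\frac12\sum_{k>j}a_kT_k.$$
The maximum is over initial pasts with the same last $j$ symbols as $u$.

**Lemma 2.** Let $d_j<1$, $G\in\mathcal M_\delta$, $g=G^{(j)}$ and $\|q-g\|\le\epsilon$.

(a) $\mathrm{kl}(G(u),g(u))\le d_j^2/8$.

(b) $P_{G,u}(x)\le P_{g,u}(x)\exp\{n\epsilon d_j+(1+d_j)F\}$.

(c) Under $P_{q,u}$, we have $T_k\le\min\{n,2\sqrt{n2^k}\}+Y_k$ with $\|Y_k\|_*\le C\sqrt n$.

*Proof.* Fix a word of length $j$, and let $b$ be the maximum of $|G|$ on it. By (1), the oscillation of $G$ there is at most $d_j(1-b)$. Thus on this word
$$|G-g|\le d_j(1-b)/2,\qquad1-|G|\le(1+d_j)(1-b).$$
Since $\partial_y^2\mathrm{kl}(y,g)=1/(1-y^2)$, part (a) follows.

For (b), put $\phi=(G-g)/(1-g^2)$. For a sign $x$,
$$\frac{1+xG}{1+xg}=1+\phi\,(x-g).\tag5$$
As $1-g^2\ge1-b$, the function $f=\phi/(1+d_j)$ satisfies $\|f\|\le d_j/2$, and $\operatorname{osc}_wf\le d_{|w|}$ for $|w|>j$.

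Start with the interval $[-d_j/2,d_j/2]$ at every word of length $j$. For longer words $w$, choose nested intervals of length $d_{|w|}$ containing the range of $f$ on $w$. Taking differences of successive centres gives $f=\sum_{k>j}f_k$, where $f_k$ has memory $k$ and $\|f_k\|\le a_k/2$. Hence $\sum_tf(U_t)(x_t-q(U_t))\le F$. Together with (5) and $\ln(1+y)\le y$, this proves (b).

For (c), first note that $T_k\le\sum_t|X_t-q(U_t)|$, whose terms have conditional mean $1-q(U_t)^2\le1$. Also, by choosing signs and a past, $T_k$ is a maximum of at most $2^{2^k+k}$ martingales whose increments lie in intervals of length $2$. Azuma–Hoeffding and a union bound give Gaussian tails of scale $\sqrt n$ above both $n$ and $2\sqrt{n2^k}$. ∎

Code with the uniform mixture of the laws $P_{q,u}$, over $q\in\mathcal Q(j,\epsilon)$ and the last $j$ symbols of $u$. Lemmas 1 and 2(a) give
$$\tilde R_n\le B(j,\epsilon)+C2^j+Cn\epsilon^2+nd_j^2/8.\tag6$$
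Summing Lemmas 1 and 2(b) over $x$ gives
$$R_n\le B(j,\epsilon)+C2^j+Cn(\epsilon+d_j)^2+\max_{q,u}\ln E_{q,u}e^{(1+d_j)F}.\tag7$$
Only kernels $q$ within $\epsilon+d_j$ of $\mathcal M_\delta$ are needed in this maximum. Finally, Lemma 2(c) and $\sum_{k>j}a_k=d_j$ give, for $s>0$,
$$\ln E_{q,u}e^{sF}\le\frac s2\sum_{k>j}a_k\min\{n,2\sqrt{n2^k}\}+Cs^2nd_j^2+\ln2.\tag8$$

If $2^\ell<n$, take $j=\ell$ and $\epsilon=\epsilon_\ell\ge d_\ell$. With (2), this proves all the upper bounds in Theorem 1. If $2^\ell\ge n$, they follow from $R_n\le n\ln2$.

## 3. Lower bounds

**Lemma 3.** Let $G$ have memory at most $m$, where $m\ge1$, and let $\|G\|\le1/4$. Under its stationary law $\mu$, $\operatorname{Var}N_w\le Cn\mu(w)$ for $|w|=m$.

*Proof.* Let $P$ be the transition matrix on words of length $m$. For $i\le m$, the entries of $P^i$ are at most $(5/8)^i$. The entries of $P^m$ are at least $(3/8)^m$, so $P^m$ contracts total variation by the factor $1-(3/4)^m$. For $i\ge m$ it follows that
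$$|P^i(w,w)-\mu(w)|\le(5/8)^m\big(1-(3/4)^m\big)^{\lfloor i/m\rfloor-1}.$$
Thus $\sum_{i\ge1}(P^i(w,w)-\mu(w))^+\le\frac53+m(5/6)^m\le C$. Summing covariances proves the claim. ∎

The next proof uses the entropy-versus-estimation-error method of [1, 3, 5], with a multiscale prior.

**Proposition 4.** For every $m\ge0$, $\ \tilde R_n\ge B(m,\epsilon_m)-C2^m$.

*Proof.* Put $b_k=d_k2^{k-m}/4$ for $-1\le k<m$. Choose independent uniform variables $\beta_*\in[-b_{-1},b_{-1}]$ and $\beta_w\in[-b_{|w|},b_{|w|}]$ for $|w|<m$. Set $G_0=\beta_*$. Given $G_k$, with stationary law $\mu_k$, define for $|w|=k$ and $a=\pm1$
$$G_{k+1}(aw)=G_k(w)+a\beta_w\frac{\mu_k(\bar aw)}{\mu_k(w)},\qquad\bar a=-a.$$
Then $\|G_{k+1}-G_k\|\le b_k$, so $\|G_k\|\le2^{k-m}/4$. The kernel $G=G_m$ has oscillation at most $2\sum_{i\ge k}b_i\le d_k/2$ on words of length $k$. Hence $G\in\mathcal M_\delta$.

By construction, $\sum_a\mu_k(aw)G_{k+1}(aw)=\mu_k(w)G_k(w)$. Therefore
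$$\sum_a\mu_k(aw)\frac{1+xG_{k+1}(aw)}2=\mu_k(wx).$$
This is the stationarity equation for $G_{k+1}$, so $\mu_{k+1}$ and $\mu_k$ agree on words of length $k+1$. Writing $\mu=\mu_m$, we get
$$\mu(wx)=\mu(w)\frac{1+xG_k(w)}2\qquad(|w|=k\le m).\tag9$$
Since $\sum_k\|G_k\|\le\frac12$, all the numbers $\rho_w=2^{|w|}\mu(w)$ with $|w|\le m+1$ lie in $[\frac12,2]$.

Draw the past from $\mu$. Let $Y$ consist of $X_1^n$ and the last $m+1$ symbols of the past. By Lemma 3 at length $m+1$, and the triangle inequality for shorter words, $2^{|w|}N_w/n$ estimates $\rho_w$ with root mean square error at most $C\epsilon_m$. Clip these estimates to $[\frac12,2]$.

We have $\beta_*=G_0$ and $\beta_w=G_{k+1}({+}w)-G_{k+1}({-}w)$. By (9), each parameter is therefore a Lipschitz function of at most four of the $\rho$'s. So it can be estimated from $Y$ with error at most $C\epsilon_m$. The Gaussian maximum-entropy bound gives $I(\beta_w;Y)\ge\ln^+(b_{|w|}/(C\epsilon_m))$, and likewise for $\beta_*$.

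By independence, the sum of these informations is at most $I(\beta;Y)$. Using $\sum_{k<m}2^k(m-k)\le2^{m+1}$,
$$\tilde R_n\ge I(\beta;X_1^n)\ge I(\beta;Y)-(m+1)\ln2\ge B(m,\epsilon_m)-C2^m.\qquad∎$$

Taking $m=\ell$ gives $\tilde R_n\ge H_n-C2^\ell$. For $m=\ell-r\ge0$ with $r\geq1$,
$$B(m,\epsilon_m)\ge2^m\ln(d_{\ell-1}/\epsilon_m)\ge2^m(r-1)\tfrac{\ln2}2.$$
A large absolute $r$ therefore gives $\tilde R_n\ge2^\ell/C$. If $\ell<r$, this bound holds because the class contains all i.i.d. sources. Hence $\tilde R_n\asymp H_n$.

For the worst case, let both the past and $X_1^n$ be fair. Put
$$S_w=\sum_{t:U_t\in w}X_t,\qquad t_k=\sum_{|w|=k}E|S_w|.$$

**Proposition 5.** For every $j\ge0$,
$$R_n\ge\frac1{2+d_j}\sum_{k>j}a_kt_k-\frac{nd_j^2}4.$$
Moreover, $t_k\ge\min\{n,\sqrt{n2^k}\}/C$ and $t_k\ge n-n^22^{-k}$.

*Proof.* Given the past and the string, choose
$$G=\frac1{2+d_j}\sum_{j<k\le k_0}a_k\sum_{|w|=k}\operatorname{sgn}(S_w)\mathbf 1_w.$$
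Then $1-\|G\|\ge2/(2+d_j)$ and $\operatorname{osc}_wG\le2d_{|w|}/(2+d_j)$, so (1) holds. Jensen's inequality gives $R_n\ge E\ln(2^nP_{G,u}(X))$. Apply $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$ and let $k_0\to\infty$. This proves the first claim.

Next, $\sum_wES_w^2=n$. Burkholder's inequality and Lemma 3 give
$$\sum_wES_w^4\le C\sum_wEN_w^2\le C(n+n^22^{-k}).$$
Hölder's inequality, $n\le t_k^{2/3}(\sum_wES_w^4)^{1/3}$, proves the second claim.

Finally, $\sum_w|S_w|$ is at least the number of contexts that occur exactly once. Two given times have the same length-$k$ context with probability $2^{-k}$. This proves the last claim. ∎

Taking $j=\ell$ gives $R_n\ge W_n/C-2^\ell$. Together with $R_n\ge\tilde R_n\ge H_n/C$ and (2), this completes the proof of Theorem 1.

## 4. Proof of Theorem 2

In both parts $\ell\to\infty$.

**Part (b).** We have $H_n\ge2^{\ell-2}\ln(d_{\ell-2}/d_{\ell-1})$, so $2^\ell=o(H_n)$. Also $W_n=O(d_\ell\sqrt{n2^\ell})=O(2^\ell)$. Now apply Theorem 1.

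**Part (a).** Here $nd_\ell^2\asymp2^\ell$ and $a_k=o(d_k)$. Also $d_k\le Cd_{k'}2^{(k'-k)/4}$ for $-1\le k\le k'$. In particular $H_n=O(2^\ell)$.

*Average, upper bound.* Fix $r\ge1$ and use (6) with $j=\ell-r$ and $\epsilon=2^{-r}d_\ell$. This gives
$$\tilde R_n\le nd_\ell^2\big(\tfrac18+O(r2^{-r})+o(1)\big).$$

*Average, lower bound.* Put $m=\ell+r$ and $b=d_m/(2+d_m)$. Let $G(aw)=a\beta_w$ for $|w|=m$, where the $\beta_w$ are independent and uniform on $\{\pm b\}$. Then (1) holds. Moreover, the uniform law on words of length $m+1$ is stationary for every such $G$.

Take a fair past $u$, and let $Q_u$ be the mixture over $\beta$. Then
$$\tilde R_n\ge I(\beta;X\mid u)=E\ln(2^nP_{G,u}(X))-E\ln(2^nQ_u(X)).$$
The first term is at least $nb^2/2$, by Pinsker's inequality. With $\alpha=\operatorname{artanh}b$ and $S'_w=\sum_{t:U_t\in w}X_{t-m-1}X_t$,
$$2^nQ_u(X)=(1-b^2)^{n/2}\prod_w\cosh(\alpha S'_w).$$
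The martingales $S'_w-\beta_wN_w$ have total variance at most $n$. Lemma 3 gives $\sum_wEN_w^2\le Cn+n^22^{-m}$. Since $\ln\cosh y\le y^2/2$,
$$E\ln(2^nQ_u(X))\le-\frac{nb^2}2+\frac{n\alpha^2}2\Big(1+b\sqrt{C+n2^{-m}}\Big)^2.$$
Now $\alpha\sim b\sim d_\ell/2$ and $b^2n2^{-m}\le2^{-r}$. Hence $\tilde R_n\ge nd_\ell^2(\frac18-O(2^{-r/2})-o(1))$. Let $r\to\infty$ in both bounds.

*Worst case.* Put $L=\lfloor\log_2n\rfloor$. Then $L-\ell\to\infty$, and
$$2^\ell\asymp d_\ell\sqrt{n2^\ell}=o(nd_L),\qquad\sum_{\ell<k\le L}a_k\sqrt{n2^k}=o(nd_L).$$
So (7) and (8), with $j=\ell$ and $\epsilon=\epsilon_\ell$, give $R_n\le(\frac12+o(1))nd_L$. Proposition 5 with $j=L+r$ gives $R_n\ge(1-2^{-r}-o(1))nd_L/2$. Let $r\to\infty$. ∎

## 5. Context frequencies in the exponential case

From now on $d_k=2^{-ck}$ for large $k$. Put $\gamma=1/(2c+1)$, so that $H_n\asymp2^\ell\asymp n^\gamma$.

We use the martingale central limit theorem [12] in the following form. If the increments tend to zero uniformly and their summed conditional covariances converge in probability to a constant matrix, then the sums converge to the centred Gaussian law with that covariance.

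**Lemma 6.** Let $0<\zeta<1$, $|v|=L$ and $n2^{-L}/L\ge C_\zeta$. Suppose a kernel $G$ satisfies $\alpha\le P_{G,u}(v)\le\alpha'$ for all $u$. Then, from any past,
$$(1-\zeta)n\alpha-\zeta n2^{-L}\le N_v\le(1+\zeta)n\alpha'+\zeta n2^{-L},$$
except with probability at most $2L\exp(-n2^{-L}/(C_\zeta L))$.

*Proof.* Discard the first $L$ times and split the rest into residue classes modulo $L$. Within a class, each event $U_t\in v$ has conditional probability in $[\alpha,\alpha']$ given the earlier ones. The count in each class is therefore stochastically between two binomials. Apply the Chernoff bounds and a union bound. ∎

Let $j=j_n\to\infty$ and $G_n\in\mathcal M_\delta$. After passing to a subsequence,
$$j\int G_n^2\,d\nu\to\tau^2\in[0,\infty].$$
Call a kernel $G$ *nearby* if $\|G-G_n\|\le j^{-2}$. For $|w|=j$, put
$$\Lambda(w)=2^j\sup\{P_{G,u}(w):G\text{ nearby},\ u\text{ any past}\}.$$
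Regard $\Lambda$ as a random variable, with $w$ uniform.

**Lemma 7.** We have $E\Lambda\le C$.

If $\tau=\infty$, then $\Lambda\to0$ in probability.

If $\tau<\infty$, then $\|G_n\|\to0$ and $\Lambda\to\Lambda_\tau$ in law. In that case, for each fixed word $v$,
$$P_{G,u}(vw)=(1+o(1))2^{-|v|-j}\Lambda(w)\tag{10}$$
uniformly over nearby $G$ and all $u,w$.

*Proof.* Choose $r\asymp\ln j$ with $d_r\le j^{-2}$, and put $g=G_n^{(r)}$. Append the uniform word $w$ to a fair past, and set $g_i=g(U_i)$ and $V=\sum_{i\le j}g_i^2$. Then $EV\to\tau^2$. Terms at distance at least $r$ are independent, so
$$\operatorname{Var}V\le2r\|g\|^2EV.$$

By (1), $|G_n|\ge\|G_n\|/2$ on some word of $\nu$-measure at least $\|G_n\|^{1/c}/C$. Thus
$$\|G_n\|^{2+1/c}\le C\int G_n^2\,d\nu.$$
This shows that $\|G_n\|\to0$ if $\tau<\infty$. It also shows that $r\|g\|^2\to0$ along the indices with $EV\le r^2$. For the other indices, $\operatorname{Var}V\le2(EV)^2/r$. In all cases, therefore, $V\to\tau^2$ in probability.

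For nearby $G$ and any $u$, the $i$-th factor of $2^jP_{G,u}(w)$ differs from $1+w_ig_i$ by at most
$$e_i=2\min\{d_{i-1},\|G_n\|\}+2j^{-2}.$$
Here $\sum_ie_i\le C$. So $\Lambda\le\prod_i(1+e_i+w_ig_i)$, which has bounded mean.

The conditional mean of $\sqrt{1+e_i+w_ig_i}$ is at most $\sqrt{1+e_i}\,e^{-g_i^2/C}$. Hence $E[\sqrt\Lambda\,e^{V/C}]\le C$, which settles the case $\tau=\infty$.

If $\tau<\infty$, then $\sum_ie_i\to0$. Uniformly,
$$\ln(2^jP_{G,u}(w))=\sum_i\ln(1+w_ig_i)+o(1).$$
This gives (10), because $P_{G,u}(vw)=P_{G,u}(v)P_{G,uv}(w)$. The sum on the right is $\sum_iw_ig_i-(\frac12+o(1))V$, which converges in law to $\tau Z-\tau^2/2$. ∎

## 6. Proof of Theorem 3(c) and (d)

Let $c\le\frac12$. The derivative
$$\psi'(\lambda)=P(\Delta_\lambda=0)=\frac1\pi\int_0^\pi e^{-\lambda(1-\cos\theta)}\,d\theta$$
is positive and decreasing. So $\psi$ is increasing and concave. Also $\psi(\lambda)\asymp\min\{\lambda,\sqrt\lambda\}$, and $\psi(\lambda)\sim\sqrt{2\lambda/\pi}$ as $\lambda\to\infty$. It follows that
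$$\Psi_n=\frac12\sum_{k>\ell}a_k2^k\psi(n2^{-k})$$
is asymptotic to the expression in (c) or (d). Moreover $\Psi_n\asymp W_n$ and $2^\ell=o(W_n)$. It remains to prove $R_n=\Psi_n+o(W_n)$.

Fix a small $\zeta>0$ and let
$$J=\{k>\ell:(\tfrac12+\zeta)\log_2n\le k\le\log_2n+1/\zeta\}.$$
For large $n$, the levels outside $J$ contribute $O(\zeta W_n)$ to $W_n$. Define $T_k$ and $F$ as in Section 2, with $j=\ell$.

**Lemma 8.** Suppose $q=q_n$ has memory $\ell$ and $\|q\|\to0$. Under $P_{q,u}$, uniformly in $u$ and $k\in J$,
$$\|T_k-ET_k\|_*\le n^{1/2+o(1)},\qquad ET_k\le2^k\psi(n2^{-k})+o(\sqrt{n2^k}).$$
The second bound is an equality if $q=0$.

*Proof.* Two copies of the source, started from any pasts, can be coupled so that in each stretch of $\ell$ steps they merge with probability at least $(1-\|q\|)^\ell=n^{-o(1)}$. They then disagree in $n^{o(1)}$ positions on average. Changing one symbol changes $T_k$ by $O(k)$. Hence the Doob martingale of $T_k$ has increments bounded by $n^{o(1)}$, and Azuma's inequality gives the first bound.

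For the mean, drop the maximum over pasts, at cost $O(k)$. Restart the source from $u$ every $b=\lfloor n^{1/4}\rfloor$ steps, keeping $M=\lfloor n/b\rfloor$ independent segments. Couple each segment to the original source as above.

In each segment, delete the first $k$ times. Among the remaining times, keep only the first occurrence of each length-$k$ context. Two given such times share their context with probability at most $((1+\|q\|)/2)^k=2^{-k}n^{o(1)}$. So the expected number of terms changed or deleted is at most
$$n^{o(1)}(M+b+nb2^{-k})\le n^{3/4+o(1)}=o(\sqrt{n2^k}).$$

What remains is $\sum_w|\sum_{i\le M}\chi_{w,i}|$. For each $w$, the $\chi_{w,i}$ are i.i.d. With some probability $p_w$, such a variable is a sign of mean $q(w)$ minus $q(w)$, and otherwise it is zero. Here $p_w\le b2^{-k}n^{o(1)}=o(1)$ and $\sum_wMp_w\le n$.

Couple the Bernoulli count to a Poisson count, and the sign to a fair sign. This couples $\chi_{w,i}$ to a copy of $\Delta_{p_w}$ with mean square error $O(p_w(p_w+\|q\|))=o(p_w)$. The errors are centred and independent in $i$. By Cauchy–Schwarz,
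$$ET_k=\sum_w\psi(Mp_w)+o(\sqrt{n2^k}).$$
Concavity gives the upper bound.

If $q=0$, then $Mp_w\le n2^{-k}$ and $\sum_wMp_w=n-o(n)$. The inequality $\psi(\theta\lambda)\ge\theta\psi(\lambda)$ for $0\le\theta\le1$ gives the reverse bound. ∎

Proposition 5 and Lemma 8 with $q=0$ give $R_n\ge\Psi_n-O(\zeta W_n)$.

For the upper bound, use (7) with $j=\ell$ and $\epsilon=\epsilon_\ell$. We must bound $\ln E_{q,u}e^{(1+d_\ell)F}$, where $q$ is within $2\epsilon_\ell$ of some $G_n\in\mathcal M_\delta$. Pass to a subsequence and apply Lemma 7 at the small depth $r=\lfloor\log_2\log_2n\rfloor$. The kernel $q$ is nearby.

*Case $\tau<\infty$.* Use Lemma 8 for $k\in J$ and Lemma 2(c) for the other levels. Then $F\le\Psi_n+O(\zeta W_n)+Y$, where
$$\|Y\|_*^2\le Cnd_\ell^2+n^{1+o(1)}d_{\min J}^2=o(W_n).$$
For $c<\frac12$, the last step uses $\gamma<1-c$. For $c=\frac12$, it uses $nd_{\min J}^2\le n^{1/2-\zeta}$. Hence $R_n\le\Psi_n+O(\zeta W_n)$.

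*Case $\tau=\infty$.* The set $A=\{w:|w|=r,\ \Lambda(w)>\zeta\}$ eventually has at most $\zeta2^r$ elements. By Lemma 6, at most $3\zeta n$ times have context outside $A$, except with probability $\exp(-n^{1-o(1)})$. The exceptional event is negligible, since always $F\le nd_\ell=O(n^{1-c\gamma})$.

Split $T_k$ according to whether the context ends in a word of $A$. The part inside $A$ is a maximum of at most $2^{\zeta2^k+k}$ martingales. The part outside, stopped after $3\zeta n$ visits, is a maximum of at most $2^{2^k+k}$ martingales with at most $3\zeta n$ steps. Arguing as in Lemma 2(c), off the exceptional event
$$F\le\sum_{k>\ell}a_k\min\{n,C\sqrt{\zeta n2^k}\}+Y=O(\zeta^cW_n)+Y,$$
with $\|Y\|_*^2=O(2^\ell)$. So the bound (7) is $O(\zeta^cW_n)$ in this case.

Letting $\zeta\to0$ finishes the proof. ∎

## 7. Proof of Theorem 3(a) and (b)

### 7.1 The Gaussian quantities

Let $K=\bigcup_mK_m$, a totally bounded set in the supremum norm. Let $\xi$ be standard Gaussian white noise on $L^2(\nu)$. Shtarkov's formula gives
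$$\mathsf S_m(\lambda)=\ln E\max_{h\in K_m}e^{\sqrt\lambda\xi(h)-\lambda\|h\|_2^2/2}.$$
For a finitely supported prior $\Pi$ on $K$, the divergence from the Gaussian law with parameter $h$ to the mixture is
$$D_\lambda(h,\Pi)=-E\ln\int e^{\sqrt\lambda\xi(h'-h)-\lambda\|h'-h\|_2^2/2}\,\Pi(dh').$$
The term $\xi(h)$ has mean zero and can be dropped, so this is $\lambda$-Lipschitz in $h$. The redundancy–capacity theorem [13] says that minimax average redundancy equals maximal mutual information. Applied to finite nets of $K$, it gives
$$\mathsf C(\lambda)=\sup_\Pi\int D_\lambda(h,\Pi)\,\Pi(dh)=\inf_\Pi\sup_{h\in K}D_\lambda(h,\Pi).\tag{11}$$

For a fixed prior, Gaussian mutual information is nondecreasing and concave in $\lambda$, and vanishes at $0$ [14]. The function $\mathsf S_m$ has the same three properties (compare [10]). Indeed, $e^{\mathsf S_m(t^2)}$ is a constant times
$$\int\exp\big(-\tfrac12\operatorname{dist}(y,t2^{-m/2}K_m)^2\big)\,dy.$$
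The integrand is nondecreasing in $t\ge0$ and log-concave in $(y,t)$, and marginals of log-concave functions are log-concave [15].

Consequently each $\mathsf V\in\{\mathsf C,\bar{\mathsf C},\mathsf S\}$ satisfies
$$\mathsf V(\lambda)\le\mathsf V(\theta\lambda)\le\theta\,\mathsf V(\lambda)\qquad(\theta\ge1).\tag{12}$$
Also $\mathsf C(\lambda)\le\lambda/8$, so $\mathsf C$ is continuous on $[0,\infty)$.

### 7.2 Localization

Put $\kappa=2^{2c+1}$. Let $(V_n,\mathsf V)$ be either $(\tilde R_n,\bar{\mathsf C})$ or, if $c>\frac12$, $(R_n,\mathsf S)$.

**Proposition 9.** Suppose $n,j\to\infty$ and $n\kappa^{-j}=n2^{-j}d_j^2\to\lambda\in(0,\infty)$. For $1<s<2$,
$$\mathsf V(\lambda)\le\liminf2^{-j}V_n\le\limsup2^{-j}V_n\le s^2\mathsf V(\lambda)+C_s,$$
where $C_s$ does not depend on $\lambda$.

This implies Theorem 3(a) and (b). Apply it with $j-r$ in place of $j$, and divide by $2^r$. Letting $r\to\infty$ and then $s\downarrow1$ shows that both limits in
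$$\lim2^{-j}V_n=\lim_{r\to\infty}2^{-r}\mathsf V(\kappa^r\lambda)=:\Phi(\lambda)$$
exist and agree. By Theorem 1, $\Phi$ is finite and positive. It is continuous by (12), and $\Phi(\kappa\lambda)=2\Phi(\lambda)$.

With $j=\lfloor\log_\kappa n\rfloor$, every sequence of sample sizes has a subsequence on which $n\kappa^{-j}$ converges. Hence $V_n\sim\Phi(n)\sim\mathsf V(n)$, again by (12). The scaling relation for $\Phi$ is the claimed periodicity.

We now prove Proposition 9. Call the words $w$ of length $j$ *blocks*. We use kernels of the form
$$G(uw)=q(w)+sd_jh_w(u),\qquad h_w\in K.\tag{13}$$

*For lower bounds*, take a constant $q=q_n\to0$ and a fixed $0<s<1$. For large $n$, every kernel (13) satisfies (1).

*For upper bounds*, take $1<s<2$. Assign to $(G,u)$ a rounding $q\in\mathcal Q(j,(s-1)d_j/2)$ of $G^{(j)}$ to adjacent grid points, together with the last $2j$ symbols of $u$. By (4), this splits the class into at most $\exp(C_s2^j)$ *cells*. In a cell, every kernel has the form (13), and $\|\arccos G-\arccos q\|\le5d_j$.

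Specifying the cell costs at most $C_s2^j$, so it suffices to bound the redundancy of the worst cell. Choose $G_n$ in that cell and pass to a subsequence on which Lemma 7 applies. All kernels within $O(d_j)$ of $q$ are nearby.

### 7.3 Average redundancy

Put independent finitely supported priors $\Pi_w$ on the restrictions of the kernel to the blocks. The likelihood factors over blocks. So the divergence from $P_{G,u}$ to the mixture is $\sum_wD_w$, where
$$D_w=-E_{G,u}\ln\int\prod_{t:U_t\in w}\frac{1+X_tG'(U_t)}{1+X_tG(U_t)}\,\Pi_w(dG').$$
All priors below use memory at most $2j$ for large $n$. The mixture is therefore the same for all pasts in a cell.

**Block limit.** Suppose $\tau<\infty$ and $\Pi_w$ is the image under (13) of a fixed prior $\Pi$. For each $A<\infty$, we claim that
$$D_w=D_{s^2\lambda\Lambda(w)}(h_w,\Pi)+o(1),\tag{14}$$
uniformly over kernels (13), pasts, and blocks with $\Lambda(w)\le A$.

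By compactness, it suffices to treat sequences with $\Lambda(w)\to y$ and $h_w\to h$ uniformly. Lemma 6 and (10) give
$$d_j^2N_{vw}\to\lambda y2^{-|v|}\quad\text{in }L^2$$
for each fixed $v$, since the failure probability in Lemma 6 is smaller than any power of $n$.

For an atom $h'$ of $\Pi$, (5) shows that the factor at a time with $U_t=u'w$ is $1+z_t$, where
$$z_t=sd_j\,(h'-h_w)(u')\,\frac{X_t-G(U_t)}{1-G(U_t)^2}.$$
Set $z_t=0$ at other times. These are martingale differences of size $O(d_j)$. Since $\|G\|\to0$, both the actual and the conditional covariations for two atoms $h',h''$ converge in $L^2$ to $s^2\lambda y\langle h'-h,h''-h\rangle$.

By Taylor expansion and the martingale central limit theorem, the log-likelihood ratios converge jointly to the exponents in $D_{s^2\lambda y}(h,\Pi)$. They are bounded in $L^2$, and the logarithm of the mixture is a Lipschitz function of them. Expectations therefore converge, proving (14).

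**A bound for every block.** Put $z=d_j^2(n2^{-j}\Lambda(w)+j)$, so that $d_j^2EN_w\le z$. We claim that some prior achieves
$$D_w\le Cz^\gamma\tag{15}$$
throughout the cell.

If $z\le1$, use a point mass at a value of $\Gamma_{d_j}$ adjacent to $q(w)$. By (3), $D_w\le Cz$.

If $z>1$, put $m=\lceil\gamma\log_2z\rceil$ and $\epsilon=d_jz^{-c\gamma}$. Since $z=O(2^j)$, we have $m\le j$ for large $n$. Round $G^{(j+m)}$ on $w$ to $\Gamma_\epsilon$. The count used for (4) gives at most $e^{C2^m}$ possible roundings. By (3), the uniform prior on them has $D_w\le C2^m+C\epsilon^2EN_w\le Cz^\gamma$.

**Upper bound.** Since $E\Lambda\le C$ and $\gamma<1$, the variables $\Lambda^\gamma$ are uniformly integrable. If $\tau=\infty$, (15) therefore gives $\sum_wD_w=o(2^j)$.

If $\tau<\infty$, use (15) on the blocks with $\Lambda(w)>A$. They contribute $O(2^jA^{\gamma-1})$. Fix $\zeta>0$. By (11), continuity and compactness, there is a finite list of priors that contains, for each $y\in[0,A]$, a prior with
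$$\sup_hD_{s^2\lambda y}(h,\Pi)\le\mathsf C(s^2\lambda y)+\zeta.$$
Use these priors on the remaining blocks. Apply (14) and Lemma 7, then let $A\to\infty$ and $\zeta\to0$. The redundancy of the cell is at most
$$2^j\big(E\,\mathsf C(s^2\lambda\Lambda_\tau)+o(1)\big)\le2^j\big(s^2\bar{\mathsf C}(\lambda)+o(1)\big).$$

**Lower bound.** Fix $\tau<\infty$ and a past. Take $G_n=q=\tau/\sqrt j$ and $s<1$. Set $h_w=0$ if $\Lambda(w)>A$. On the other blocks, draw $h_w$ independently from a prior within $\zeta$ of the supremum in (11) at $s^2\lambda\Lambda(w)$. Again a finite list of priors suffices.

The mutual information is $\sum_wED_w$. By (14) and Lemma 7,
$$\liminf2^{-j}\tilde R_n\ge E\big[\mathsf C(s^2\lambda\Lambda_\tau);\Lambda_\tau<A\big]-\zeta.$$
Let $A\to\infty$, $\zeta\to0$ and $s\uparrow1$, and take the supremum over $\tau$.

### 7.4 Worst-case redundancy for $c>1/2$

Fix $m$ and a small $\zeta>0$, and put $L=j+m$. Then $n2^{-L}\asymp2^{2cj}$, with $2c>1$. So for any one kernel, the bounds of Lemma 6 hold for all words of length $L$ simultaneously, except with probability
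$$\exp(-\omega_n2^j),\qquad\text{where }\omega_n\to\infty.\tag{16}$$

**Stacks.** Fix the past. We use the standard stack representation of a memory-$L$ source $g$. Give each word $v$ of length $L$ an independent stack of i.i.d. signs with mean $g(v)$. At each step, take the next symbol from the stack of the current context. The map from stacks to strings does not depend on $g$.

Given heights $\mathbf M=(M_v)$, let $Y$ consist of the top $M_v$ entries of each stack. For a family $\mathcal F$ of such kernels, put $\Sigma=\sum_y\sup_{g\in\mathcal F}P_g(Y=y)$.

If the counts of $x$ satisfy $\mathbf N\le\mathbf M$, the event $X=x$ is determined by $Y$. If they satisfy $\mathbf N\ge\mathbf M$, then $x$ determines $Y$. Hence
$$\sum_{x:\mathbf N\le\mathbf M}\sup_gP_g(x)\le\Sigma\le\sum_x\sup_gP_g(x)+\sum_gP_g(\mathbf N\not\ge\mathbf M),\tag{17}$$
with the second inequality for finite $\mathcal F$. Also $\Sigma\le\prod_w\Sigma_w$, where $\Sigma_w$ is the corresponding sum for block $w$. Equality holds when $\mathcal F$ is a product over blocks.

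We need two estimates for $\Sigma_w$. First, suppose each $\arccos g(vw)$, $|v|=m$, is confined to an interval of length $O(d_j)$. Then
$$\ln\Sigma_w\le Cd_j\sum_{|v|=m}\sqrt{M_{vw}}.\tag{18}$$
Indeed, $M$ signs of mean $\cos\theta$ have Fisher information $M$. Over an interval of length $\eta$, Cauchy–Schwarz gives
$$\sum_y\sup_\theta P_\theta(y)\le1+\int\sum_y|\partial_\theta P_\theta(y)|\,d\theta\le1+\eta\sqrt M.$$

Second, suppose $q(w)\to0$, all heights in the block equal $M$, and $s^2d_j^22^mM\to\lambda'$. For the family $q(w)+sd_jK'$, with $K'\subset K_m$ compact,
$$\Sigma_w\to E\max_{h\in K'}e^{\sqrt{\lambda'}\xi(h)-\lambda'\|h\|_2^2/2}.\tag{19}$$
To see this, write $\Sigma_w$ as the expected maximal likelihood ratio against the constant $q(w)$. By (5), the log-ratio equals $s\sum_vh(v)Z_v-\lambda'\|h\|_2^2/2+o(1)$ uniformly, where
$$Z_v=d_j\sum_{i\le M}\frac{Y_{vw,i}-q(w)}{1-q(w)^2}.$$
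The central limit theorem gives convergence in law. The maximal ratio is at most $\exp\sum_v|Z_v|$, which is bounded in $L^2$ by Hoeffding's lemma. This proves (19).

**Lower bound.** Let $\mathcal F$ consist of the kernels (13) with $q=0$, $s<1$, and all $h_w$ in a fixed finite set $K'\subset K_m$. From any past, they give every word of length $L$ probability $(1+o(1))2^{-L}$. Take all heights equal to $\lfloor(1-3\zeta)n2^{-L}\rfloor$.

Since $|\mathcal F|=e^{O(2^j)}$, (16) makes the last sum in (17) tend to zero. So $R_n\ge\sum_w\ln\Sigma_w-o(1)$. Apply (19), let $K'$ become dense, and let $\zeta\to0$ and $s\uparrow1$. This gives $\liminf2^{-j}R_n\ge\mathsf S_m(\lambda)$ for every $m$.

**Upper bound.** We first truncate the memory. Let $R'_n$ be the worst-case redundancy of the kernels $g=G^{(L)}$, $G\in\mathcal M_\delta$. Take $m$ large enough that $\alpha=d_L\sqrt{n2^{-L}}<1$. Lemmas 1 and 2(b), at depth $L$ with $\epsilon=d_L$, give $q'\in\mathcal Q(L,d_L)$ such that
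$$P_{G,u}(x)\le e^{Cnd_L^2}\,P_{g,u}(x)^{1-\alpha}\big(P_{q',u}(x)e^{2F/\alpha}\big)^\alpha.$$
There are at most $e^{C2^L}$ choices of $q'$ and of the last $L$ symbols of $u$. Since $c>\frac12$, (8) gives $\ln E_{q',u}e^{2F/\alpha}\le C2^L$. Summing over $x$ with Hölder's inequality yields
$$R_n\le R'_n+C\alpha2^L\le R'_n+C2^j\sqrt\lambda\,2^{(1/2-c)m}.\tag{20}$$

Now take the cell whose truncated kernels have the largest Shtarkov sum, and apply Lemma 7 to it. These kernels have the form (13) with $h_w\in K_m$. Choose
$$M_{vw}=\big\lceil n2^{-L}(\theta\Lambda(w)+\zeta)\big\rceil,$$
where $\theta=1+2\zeta$ if $\tau<\infty$, and $\theta=2^{m+1}$ if $\tau=\infty$.

For every nearby kernel, the probability of $\mathbf N\not\le\mathbf M$ is at most (16). This follows from (10) if $\tau<\infty$, and from $P_{G,u}(vw)\le2^{-j}\Lambda(w)$ otherwise. By Lemma 1, the cell's maximal likelihood is at most $e^{O(2^j)}$ times a sum of $e^{O(2^j)}$ laws with nearby kernels. So strings with $\mathbf N\not\le\mathbf M$ contribute $o(1)$ to its Shtarkov sum. By (17), the redundancy of the cell is at most $\sum_w\ln\Sigma_w+o(1)$.

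By (18), $\ln\Sigma_w\le C_{m,\lambda}\sqrt{\Lambda(w)+\zeta}$, which is uniformly integrable. If $\tau=\infty$, the average of $\ln\Sigma_w$ therefore has limsup at most $C_{m,\lambda}\sqrt\zeta$. If $\tau<\infty$, then (19), Lemma 7 and concavity of $\mathsf S_m$ give
$$\limsup2^{-j}\sum_w\ln\Sigma_w\le E\,\mathsf S_m\big(s^2\lambda(\theta\Lambda_\tau+\zeta)\big)\le s^2(1+3\zeta)\,\mathsf S(\lambda).$$
Let $\zeta\to0$, add the cost $C_s2^j$ of specifying the cell, and let $m\to\infty$ in (20). This proves Proposition 9 and completes the proof of Theorem 3. ∎
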